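# When do the zeros of a recurrent sequence of polynomials lie on a fixed curve?

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

Tran [12] proved the following for the polynomials generated by $1/(1+B(z)t+A(z)t^n)$. For large $m$, the zeros of $H_m$ with $A(z)\ne0$ lie on the curve
$$0\le(-1)^nB^n/A\le n^n/(n-1)^{n-1},$$
and they become dense there. The best later results are these.

- Bøgvad, Ndikubwayo and Shapiro [3], using a theorem of Yu [15], treated $1+Bt^\ell+At^k$ with $\gcd(k,\ell)=1$. For every $m$, the zeros with $AB\ne0$ satisfy $(-1)^{k-\ell}B^k/A^\ell<0$.
- Forgács and Tran [6, 7] proved real-rootedness for large $m$ for certain denominators $P(t)+zt^rQ(t)$ with real-rooted $P,Q$. Brändén and Saud Maia Leite [4] obtained every $m$ for Pólya frequency generating functions, including $P(t)+zt^r$ when $P$ has only positive zeros.
- Tran and Zumba [13, 14] and Adams [1] characterized real-rootedness for particular recurrences of order three with linear coefficients.
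- For banded Toeplitz matrices, a real limiting spectrum with strictly separated characteristic roots gives real eigenvalues at large size; see [5].

Order three with arbitrary polynomial coefficients is raised as an open problem in [1, 8]. In [3, §3] it is asked which other recurrences and initial conditions have all, or almost all, of their zeros on a fixed curve.

We embed Tran's theorem in a sharp one-parameter family, extend it to recurrences with any number of terms, and prove a converse. For order three this gives a necessary and sufficient condition valid for every $m$.

### A sharp extension of Tran's theorem

Throughout, we disregard the trivial zeros at which all coefficients of the recurrence vanish, and any $H_m$ that is identically zero.

**Theorem 1.** Let $n\ge3$ and $c\in\mathbb C$. Let $A,B$ be nonzero polynomials with $w=(-1)^nA/B^n$ nonconstant, and let
$$\sum_{m\ge0}H_m(z)t^m=\frac1{1+Bt+cB^2t^2+At^n}.$$
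Put $c_+=\frac{(n-1)^2}{4n(n-2)}$. Put $c_-=-\frac{(n-1)^2}4$ for odd $n$ and $c_-=-\infty$ for even $n$.

**(a)** Suppose $c$ is real and $c_-\le c\le c_+$. Let $t_0$ be the least positive root of $Q(t)=n-(n-1)t+(n-2)ct^2$, and put $w_0=-(1-t_0+ct_0^2)/t_0^n$. For $m\ge m_0(n,c)$, all zeros of $H_m$ lie on the curve $\{z:w(z)\in[w_0,+\infty]\}$. They become dense there.

**(b)** If $0\le c\le c_+$, the zeros lie on this curve for every $m$.

**(c)** For every $c\in\mathbb C$ not covered by (a), no real algebraic curve contains all but $o(m)$ of the zeros of $H_m$.

Tran's theorem is part (a) with $c=0$. The Pólya frequency results cover $0\le c\le1/4$, and [13] covers $n=3$ with $c$ real.

### Arbitrary recurrences

Let
$$\sum_{m\ge0}H_m(z)t^m=\frac{N(t,z)}{D(t,z)},\qquad D=1+A_1(z)t+\dots+A_k(z)t^k,$$
where $k\ge2$, $A_k\not\equiv0$, $\deg_tN<k$, and $N,D$ are coprime over $\mathbb C(z)$. The coefficients may be rational functions of $z$, in which case their poles are disregarded too. The standard initial conditions correspond to $N=1$.

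Let $x_1,\dots,x_k$ be the roots of $x^k+A_1x^{k-1}+\dots+A_k$. **We always assume nondegeneracy:** no quotient $x_i/x_j$ with $i\ne j$ is a constant of modulus one, and not all quotients are constant. Then
$$H_m=\sum_jC_jx_j^m$$
with nonzero algebraic functions $C_j$. If $N=1$, then $C_j=\prod_{i\ne j}(1-x_i/x_j)^{-1}$, and $H_m$ is the complete symmetric polynomial $h_m(x_1,\dots,x_k)$.

Near $z_0\in\hat{\mathbb C}$ the roots are meromorphic in a Puiseux parameter $v$. *Normalize* them by a common factor so that they are holomorphic and $\max_j|x_j(0)|=1$. The roots attaining this maximum are *leading* at $z_0$, and $\nu(z_0)$ is their number. A unique leading root is called *dominant*. The Beraha–Kahane–Weiss curve [2] is
$$\Gamma=\{z\in\hat{\mathbb C}:\nu(z)\ge2\}.$$

**Definition.** The sequence is of *Tran type* if there are $\kappa,\rho,w\in\mathbb C(z)$ and rational functions $a_j,P_m$ with real coefficients such that
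$$A_j=\rho^ja_j(w),\qquad H_m=\kappa\rho^mP_m(w),\qquad I:=w(\Gamma)\subset\hat{\mathbb R}.$$

We call $(P_m)$ the *real model*. Its Beraha–Kahane–Weiss curve is $I$, and $\Gamma=w^{-1}(I)$. Thus, as in Tran's theorem, $\Gamma$ is given by $\Im w=0$ and inequalities on $\Re w$.

When $N=1$ we take $\kappa=1$. If also $A_1\not\equiv0$, Tran type means exactly that all $A_j/A_1^j$ are real on $\Gamma$ (see Step 1 in §3).

Call $D$ *independent* if $\prod x_j^{n_j}$ is nonconstant for every nonzero integer vector with $\sum n_j=0$. This is the generic situation. For example, it holds when the Galois group of $D$ over $\mathbb C(z)$ is doubly transitive, because the relations then span a proper submodule of an irreducible module.

**Theorem 2.** Suppose that $D$ is independent and $N$ is arbitrary, or that $k=3$ and $N=1$. Then some real algebraic curve contains all but $o(m)$ zeros of $H_m$ if and only if the sequence is of Tran type. In that case $\Gamma$ contains all but $o(m)$ of them.

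In a real model, call $w_*\in I$ *tame* if its $p=\nu(w_*)$ leading roots are the $p$ values of $u^e\chi(u)$. Here $u^p=w-w_*$ (or $u^p=1/w$ if $w_*=\infty$), $e\in\mathbb Z$, and $\chi$ is holomorphic with $\chi(0)\chi'(0)\ne0$.

**Theorem 3.** Let $N=1$, and let the sequence be of Tran type.

**(a)** If $k\le3$, every zero of every $H_m$ lies on $\Gamma$.

**(b)** For any $k$, suppose that every point of $I$ with $\nu\ge3$ is tame. Then all zeros of $H_m$ lie on $\Gamma$ for $m\ge m_0$, where $m_0$ depends only on the real model.

In both cases the zeros become dense in $\Gamma$.

So for $1/(1+A_1t+A_2t^2+A_3t^3)$ with arbitrary complex polynomials $A_j$, the following are equivalent:

- almost all zeros lie on some fixed real algebraic curve;
- the sequence is of Tran type;
- all zeros of all $H_m$ lie on $\Gamma$.

For real $A_j$, taking $w=z$ shows that all zeros of all $H_m$ are real if and only if $\Gamma\subset\hat{\mathbb R}$. Section 7 shows that the hypotheses in Theorems 2 and 3 cannot simply be dropped.

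## 2. Preliminaries

The first two lemmas are local forms of classical facts from [2].

**Lemma 1.** If one branch $x_1(v)$ has maximal modulus throughout a disc about $v=0$, then $z_0\notin\Gamma$. The set $\Gamma$ is nonempty, compact, semialgebraic and one-dimensional, and it has no isolated points.

*Proof.* In the first assertion, each $x_j/x_1$ with $j\ne1$ is holomorphic, bounded by $1$, and not a unimodular constant. Its modulus at $0$ is therefore less than $1$.

This excludes isolated points of $\Gamma$, since one branch would be dominant on a punctured $v$-disc. The set $\Gamma$ is closed and semialgebraic, and it lies in the curves $|x_i|=|x_j|$. If it were empty, the symmetric functions of the quotients by the dominant root would be holomorphic on the sphere. All quotients would then be constant. ∎

All but finitely many points of $\Gamma$ are *regular*, in the following sense:

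- the $x_j$ are holomorphic, distinct and nonzero, and the $C_j$ are finite and nonzero;
- $\Gamma$ is locally an analytic arc, along which the same roots $x_1,\dots,x_\nu$ are leading;
- the logarithmic derivatives of these leading roots are distinct.

A *regular arc* $J$ is a short compact arc of regular points. Near $J$, take a holomorphic coordinate $\zeta$ in which $\Gamma$ is the real axis, and put $\lambda_j=d\log x_j/d\zeta$. On $J$ the numbers $\lambda_1,\dots,\lambda_\nu$ have the same real part.

**Lemma 2.** Let $\zeta_m\in J$. Along a subsequence, $\zeta_m\to\zeta_*$ and, locally uniformly in $s\in\mathbb C$,
$$\frac{H_m(\zeta_m+s/m)}{|x_1(\zeta_m)|^m}\longrightarrow\varphi(s)=\sum_{j\le\nu}\gamma_je^{\lambda_j(\zeta_*)s},\qquad|\gamma_j|=|C_j(\zeta_*)|.$$
For every neighbourhood of a point of $\Gamma$ there is $\delta>0$ such that it contains at least $\delta m$ zeros of $H_m$ for all large $m$.

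*Proof.* Choose the subsequence so that the unimodular numbers $x_j(\zeta_m)^m/|x_1(\zeta_m)|^m$, $j\le\nu$, converge. The remaining terms tend to zero, which gives the limit.

Since $\nu\ge2$, the function $\varphi$ is not of the form $e^{as+b}$. By Hadamard's theorem it has a zero. Hurwitz's theorem, applied to a putative sequence of counterexamples, now gives an $L$ such that for large $m$ every disc of radius $L/m$ centred on $J$ contains a zero of $H_m$. Regular points are dense in $\Gamma$, so the last assertion follows. ∎

Lemma 2 proves all our density assertions.

**Lemma 3.** Consider a real model.

**(a)** Let $w\to w_*\in I$ within the upper or the lower half-plane, and list the dominant root first. Up to a common factor, the roots tend to
$$(e^{i\theta},e^{-i\theta},s_3,\dots,s_k),$$
where $\theta\in\mathbb R$, $|s_j|\le1$, and the list $s_3,\dots,s_k$ is invariant under conjugation.

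**(b)** Let $w_*\in\mathbb R$ be an endpoint of a component of $\mathbb R\setminus I$, and suppose the $a_j$ are finite at $w_*$. Then there is a real multiple root of maximal modulus at $w_*$.

*Proof.* (a) Let $x_+(w)$ be the dominant root in the upper half-plane. Then $\overline{x_+(\bar w)}$ is dominant in the lower one. At a regular point these branches differ, by Lemma 1. So they form a conjugate pair of leading roots, and the claim holds there.

By Puiseux expansion, the unordered list of quotients $x_j/x_+$ is continuous on the closed upper half-sphere. The claim is a closed condition, so it holds on all of $I$. The lower half-plane is symmetric.

(b) On the component, the dominant root is real. If its limit at $w_*$ were simple, it would continue holomorphically to a disc about $w_*$. This disc minus $I$ is connected and dense, so the continuation would have maximal modulus on the whole disc. This contradicts Lemma 1. ∎

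## 3. Proof of Theorem 2

### Necessity

**Step 1: reduction to a pointwise condition.** It suffices to show that every regular arc contains a point $z$ at which
$$\overline{H_m(z)}=\alpha\beta^mH_m(z)\quad\text{for all }m\ge0,\tag{1}$$
for some nonzero $\alpha,\beta$.

To see this, fix $r$ with $H_rH_{r+1}\not\equiv0$. Such an $r$ exists because one term dominates at a generic point. Put
$$\rho=H_{r+1}/H_r,\qquad\kappa=H_r\rho^{-r},\qquad K_m=H_m/(\kappa\rho^m).$$
By (1) and continuity, every $K_m$ maps $\Gamma$ into $\hat{\mathbb R}$. So does every element of the field $L_0=\mathbb R(K_0,K_1,\dots)$.

The coefficients $A_j/\rho^j$ of the minimal recurrence of $(K_m)$ lie in $L_0$, by Cramer's rule, and they are not all constant. By Lüroth's theorem, $L_0\oplus iL_0=\mathbb C(w)$ for a nonconstant $w\in\mathbb C(z)$.

The automorphism $f_1+if_2\mapsto f_1-if_2$ takes $w$ to another generator $\mu(w)$, with $\mu$ a Möbius map. Hence $\bar w=\mu(w)$ on the infinite set $w(\Gamma)$. That set therefore lies on a circle, and after a Möbius change of $w$ the circle is $\hat{\mathbb R}$. Each element of $L_0$ is now a rational function of $w$ that is real at infinitely many real points, so it has real coefficients. Thus the sequence is of Tran type.

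**Step 2: the scaling limit.** Suppose a real algebraic curve $\mathcal C$ contains all but $o(m)$ zeros. Let $J$ be a regular arc. After shrinking $J$, we have $\mathcal C\subset\Gamma$ in a neighbourhood of $J$. So only $o(m)$ zeros there have nonreal $\zeta$.

In any subarc we can therefore choose *good points* $\zeta_m$. This means that, for some $L_m\to\infty$, all zeros in $|\zeta-\zeta_m|<L_m/m$ are real. The corresponding limit $\varphi$ in Lemma 2 has only real zeros. By Hadamard's theorem,
$$\overline{\varphi(\bar s)}=e^{as+b}\varphi(s),\qquad|e^b|=1.$$
Number the leading roots so that $\Im\lambda_1$ is largest and $\Im\lambda_2$ is smallest. Comparing exponentials gives, at $\zeta_*$,
$$|C_1|=|C_2|,\qquad\{\lambda_j:j\le\nu\}=\{\lambda_1+\lambda_2-\lambda_j:j\le\nu\}.\tag{2}$$

**Step 3: small orders.** If $k=2$, then (1) holds at $\zeta_*$ with $\alpha=\bar C_1/C_2$ and $\beta=\bar x_1/x_2$.

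If $k=3$ and $N=1$, then (2) and $|x_1|=|x_2|$ give $|x_1-x_3|=|x_2-x_3|$. So $x_3$ lies on the perpendicular bisector of $x_1$ and $x_2$, which passes through $0$. Reflection in this line permutes the roots. Hence $\{\bar x_j\}=\{\beta x_j\}$ for some $\beta$, and (1) holds with $\alpha=1$.

**Step 4: independent $D$ with $k\ge3$.** No relation $\lambda_i+\lambda_j=\lambda_1+\lambda_2$ with $i,j\ge3$ holds identically. Shrink $J$ so that none holds at any of its points. Then (2) forces $\nu=2$.

Choose $\zeta$ with $x_1/x_2=e^{2i\zeta}$. The zeros of each limit $\varphi$ now form a progression $s_0+\pi\mathbb Z$.

Work in a small disc centred on $J$. Let $\mathcal M$ be its field of meromorphic functions, and write $f^*(\zeta)=\overline{f(\bar\zeta)}$. The logarithmic derivatives of the functions $x_j/x_2$ and $(x_j/x_2)^*$ generate a free abelian group. Choose a basis $\ell=(\ell_1,\dots,\ell_d)$ with $2i\in\mathbb Z\ell_1$, and put $\xi_i=\exp\int\ell_i$. Then
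$$x_j/x_2=\mu_j\xi^{\mathbf a_j},\qquad(x_j/x_2)^*=\mu_j'\xi^{\mathbf b_j},$$
with nonzero constants $\mu_j,\mu_j'$ and vectors $\mathbf a_j,\mathbf b_j\in\mathbb Z^d$. Define Laurent polynomials over $\mathcal M$ by
$$f_m(X)=\sum_jC_j\mu_j^mX^{\mathbf a_j},\qquad g_m(X)=\sum_jC_j^*(\mu_j')^mX^{\mathbf b_j}.$$
Both $f_m(\xi^m)$ and $g_m(\xi^m)$ vanish at every real zero of $H_m$.

By independence, the vectors $\mathbf a_j$ with $j\ne2$ are linearly independent. So a monomial substitution with a nonsingular integer matrix turns $f_m$ into
$$\alpha_0+\alpha_1Y_1^M+\dots+\alpha_{k-1}Y_{k-1}^M,\qquad\alpha_i\ne0.$$
This is irreducible by Eisenstein's criterion, since $k\ge3$. The substitution takes non-monomials to non-monomials, so $f_m$ is irreducible. The same holds for $g_m$.

*Claim: $f_m$ and $g_m$ are associates for all large $m$.*

Otherwise they are coprime for infinitely many $m$. Clear monomials, take the resultant with respect to $X_1$, and substitute $X=\xi^m$. This gives
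$$R_m(\zeta)=\sum_{\mathbf e}r_{\mathbf e,m}(\zeta)\,\xi(\zeta)^{m\mathbf e},$$
which vanishes at every real zero of $H_m$. Here $\mathbf e$ runs over a fixed finite subset of $\{0\}\times\mathbb Z^{d-1}$. The $r_{\mathbf e,m}$ are not all zero. They are polynomials of bounded degree in the $C_j$ and $C_j^*$, so they lie in a fixed finite-dimensional space of holomorphic functions.

Pass to a subsequence on which the same $\mathbf e$ occur and $r_{\mathbf e,m}/\|r_{\mathbf e,m}\|\to r_{\mathbf e}\not\equiv0$. The functions $\exp(\pi\,\mathbf e\cdot\ell)$ are distinct, because $(\mathbf e-\mathbf e')\cdot\ell\notin2i\mathbb Z$ for $\mathbf e\ne\mathbf e'$. Choose a subarc on which their values are distinct and no $r_{\mathbf e}$ vanishes. Take good points $\zeta_m$ in it.

Divide $R_m(\zeta_m+s/m)$ by the largest of its terms at $s=0$. A further subsequence converges to
$$\sum_{\mathbf e}\delta_{\mathbf e}\exp\big(s\,\mathbf e\cdot\ell(\zeta_*)\big),$$
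with the $\delta_{\mathbf e}$ not all zero. Each zero of $\varphi$ is a limit of rescaled real zeros of $H_m$, so this sum vanishes on $s_0+\pi\mathbb Z$. A Vandermonde determinant then forces all $\delta_{\mathbf e}=0$. This contradiction proves the claim.

Thus $g_m$ is a monomial multiple of $f_m$. The resulting matching $\sigma$ of terms is determined by the supports, so it does not depend on $m$. Hence
$$C_j^*(x_j^*)^m=U_mC_{\sigma(j)}x_{\sigma(j)}^m$$
for large $m$, with $U_m$ independent of $j$. Two consecutive values of $m$ give $x_j^*=\beta x_{\sigma(j)}$ and $C_j^*=\alpha C_{\sigma(j)}$, with $\alpha,\beta$ independent of $j$. This proves (1).

### Sufficiency

For $k=3$ and $N=1$, sufficiency is Theorem 3(a), proved in §5. Let $D$ be independent.

On a regular arc of $I$ we have $\nu=2$. Indeed, a third leading root would give the multiplicative relation $x_+x_+^*=x_3x_3^*$.

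Let $S$ be a finite set containing $\infty$, the nonregular points of $\Gamma$, and the zeros and poles of $\kappa,\rho,w',x_j,x_i-x_j,C_j$. We claim that zeros $z_m\notin\Gamma$ of $H_m$ cannot tend to a point $z_*\notin S$ as $m\to\infty$.

This is clear if $z_*\notin\Gamma$, where one term dominates. If $z_*\in\Gamma$, then $|x_1/x_2|^m$ is bounded above and below at $z_m$. So $m\,\Im w(z_m)$ is bounded. Apply Lemma 2 to the real model at $\Re w(z_m)$. The limit $\gamma e^{\lambda s}+\bar\gamma e^{\bar\lambda s}$ has only real simple zeros. Two distinct conjugate zeros would converge to one of them, contrary to Hurwitz's theorem.

At a point of $S$, normalize the roots and multiply $\sum C_jx_j^m$ by a fixed power of $v$ to remove poles. The result is $O(e^{C\varepsilon m})$ on $|v|\le5\varepsilon$, with $C$ independent of $\varepsilon$. At a fixed generic point of $|v|<\varepsilon$, its modulus is at least $c_\varepsilon e^{-C\varepsilon m}$ for large $m$. By Jensen's formula it has $O(\varepsilon m)+O_\varepsilon(1)$ zeros in $|v|\le\varepsilon$. Since $\varepsilon$ is arbitrary, only $o(m)$ zeros lie off $\Gamma$. ∎

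## 4. Proof of Theorem 3(b)

From now on $N=1$, and we work in the real model. Off $I$, let $x_1$ be the dominant root, put $y_j=x_j/x_1$, and define
$$F_m=h_m(1,y_2,\dots,y_k)\prod_{j\ge2}(1-y_j).\tag{3}$$
This is a bounded holomorphic function on $\hat{\mathbb C}\setminus I$. A zero $z\notin\Gamma$ of $H_m$ gives a zero $w(z)$ of $F_m$.

Since $h_m(1,y)=\sum_{i\le m}h_i(y)$, we have $F_m\to1$ locally uniformly. By compactness, it remains to show that zeros of $F_m$ cannot tend to a point $w_*\in I$ as $m\to\infty$.

### Points with two leading roots

Use normalized roots in a Puiseux parameter $v$, and put $G_m(t)=\sum_{i\le m}h_i(x_3,\dots,x_k)t^i$. Then
$$(x_1-x_2)h_m(x_1,\dots,x_k)=x_1^{m+1}G_m(1/x_1)-x_2^{m+1}G_m(1/x_2).$$
Near $v=0$, both $G_m(1/x_1)$ and $G_m(1/x_2)$ converge uniformly to nonvanishing functions. A zero off $I$ satisfies $(m+1)L+V_m=0$ and $L\ne0$, where
$$L=\log|x_1/x_2|,\qquad V_m=\log|G_m(1/x_1)/G_m(1/x_2)|.$$
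For large $m$ the $V_m$ are harmonic and uniformly bounded. By Lemma 3(a), they vanish wherever $L$ does.

After a holomorphic change of $v$, we have $L=\Re v^d$ for some $d\ge1$. This is a product of $d$ pairwise independent real linear forms. Divide $V_m$ successively by these forms. Each division costs one derivative, and all derivatives of $V_m$ are uniformly bounded on a smaller disc. Hence $|V_m|\le C|L|$ there, with $C$ independent of $m$. No such zero exists once $m+1>C$.

### Tame points

The next lemma is a classical fact about Mittag-Leffler functions.

**Lemma 4.** For integers $p\ge2$ and $0\le b<p$, the function $E_b(y)=\sum_{j\ge0}y^j/(pj+b)!$ has only negative, simple zeros.

*Proof.* Laguerre's theorem [10, §8.6] says that $\sum\phi(j)y^j/j!$ has only real zeros if $\phi$ is a real entire function of genus at most one with only negative zeros. Apply it to $\phi(x)=x!/(px+b)!$. Since $E_b$ has positive coefficients, its zeros $-r_i$ are negative.

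Put $f_b(s)=s^bE_b(-s^p)$. Then $f_b'=f_{b-1}$ for $b\ge1$, and $f_0'=-f_{p-1}$. Since $E_b$ has order $1/p<1$,
$$sf_b'/f_b=b+p\sum_i\frac{s^p}{s^p-r_i}.$$
This has negative derivative for $s>0$, away from its poles. So a positive multiple zero of $f_b'$ is a zero of $f_b$ of higher multiplicity. Going round the cycle of derivatives gives a contradiction. ∎

**Lemma 5.** Let $p\ge2$ and $\omega=e^{2\pi i/p}$. Let $g(u)=u+O(u^2)$ and $\Phi_m$ be holomorphic in a fixed disc about $0$, with real Taylor coefficients. Suppose that $\Phi_m(\omega u)=\omega^b\Phi_m(u)$, where $b=b(m)\in\{0,\dots,p-1\}$, and that
$$\Phi_m(u)=\sum_{j=0}^{p-1}\omega^{-jb}e^{mg(\omega^ju)}+o(1)\max_j|e^{mg(\omega^ju)}|\qquad(m\to\infty,\ u\to0).$$
Then there is no sequence of zeros $u_m\to0$ of $\Phi_m$, with $m\to\infty$, such that $u_m^p\notin(-\infty,0]$.

*Proof.* Suppose there is one, and pass to a subsequence with $b$ constant.

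First let $mu_m$ be bounded. The functions $\Phi_m(s/m)/(ps^b)$ are holomorphic in $y=s^p$, are real for real $y$, and converge to $E_b(y)$. By Lemma 4 and Hurwitz's theorem, their zeros in any bounded set are eventually real and negative. This is a contradiction.

We may now assume $m|u_m|\to\infty$ and, by symmetry, $0\le\arg u_m<\pi/p$. Put $\epsilon=e^{i\pi/p}$ and $u=\epsilon v$. Then $v_m=u_m/\epsilon$ is a nonreal zero of $\Psi_m(v)=\epsilon^{-b}\Phi_m(\epsilon v)$, which has real Taylor coefficients.

For $|\arg v|\le\pi/p$, $v\to0$ and $m|v|\to\infty$, we have
$$\Psi_m=T_++T_-+o(|T_+|+|T_-|),\qquad T_\pm=\epsilon^{\mp b}e^{mg(\epsilon^{\pm1}v)}.$$
Indeed, one of $\epsilon^{\pm1}v$ is within angle $\pi/p$ of the positive axis, while all the other points $\omega^ju$ are at angle at least $2\pi/p$ from it. Therefore $|T_+/T_-|\to1$ at $v_m$.

The function $(g(\epsilon v)-g(\bar\epsilon v))/i$ is real on the real axis and has nonzero derivative at $0$. It follows that $m\Im v_m\to0$.

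Put $r_m=\Re v_m$. Along a subsequence,
$$\Psi_m(r_m+s/m)/|T_+(r_m)|\to\alpha e^{\epsilon s}+\bar\alpha e^{\bar\epsilon s},\qquad|\alpha|=1.$$
The limit has only simple zeros. But the two distinct zeros $s=\pm im\Im v_m$ tend to $0$, a contradiction. ∎

Now let $w_*$ be tame, with cycle of roots $X(u)=u^e\chi(u)$. Rescale $u$ so that $g=\log(\chi/\chi(0))=u+O(u^2)$. Then $u^p=\lambda(w-w_*)$, or $u^p=\lambda/w$, for a constant $\lambda$.

On each small circle, the largest root of the cycle changes from $X(u)$ to $X(\omega^{-1}u)$ at an angle $\pi/p+o(1)$. This gives a point of $I\subset\hat{\mathbb R}$, so $\lambda$ is real. The cycle is invariant under conjugation, and $X(u)$ is its unique largest member for small $u>0$. Thus $\chi$ has real coefficients. Consequently every small $u$ with $u^p\le0$ corresponds to a point of $I$.

The coefficient of $X(u)^m$ in $P_m$ is the reciprocal of the bounded function $\prod(1-x_i/X)$, the product being over the other roots. So it equals $C_0u^{-r}(1+O(u))$, with $C_0$ real and nonzero and $r\ge0$. The nonleading roots together contribute
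$$\frac1{2\pi i}\oint_{|x|=\delta|\chi(0)u^e|}\frac{x^{m+k-1}\,dx}{\prod_j(x-x_j)}=O\big(\delta^m|\chi(0)u^e|^m\big)$$
for a fixed $\delta<1$. Hence
$$\Phi_m(u)=\frac{P_m(w)}{C_0\chi(0)^mu^{em-r}}$$
satisfies the hypotheses of Lemma 5, with $b\equiv r-em\pmod p$. This proves Theorem 3(b). ∎

**Remark 6.** If $e=0$, the proof allows additional leading roots, provided they are simple at $w_*$ and do not exceed the largest root of the cycle in modulus near $w_*$. In that case $r\ge1$, so they contribute $O(u)\max_j|e^{mg(\omega^ju)}|$ to $\Phi_m$.

## 5. A criterion for every $m$, and the proof of Theorem 3(a)

The function $F_m$ in (3) extends continuously to each closed half-sphere. Call its limits on $I$ its *boundary values*.

**Lemma 7.** If $P_m\not\equiv0$ and no boundary value of $F_m$ is a negative real number, then $F_m$ has no zero off $I$.

*Proof.* Suppose $F_m$ has a zero in a component $U$ of $\hat{\mathbb C}\setminus I$. Then $F_m(U)$ is a bounded open set containing $0$. The number $\inf(F_m(U)\cap\mathbb R)$ is negative. It is a limit of values of $F_m$ and is not attained in $U$, so it is a boundary value. ∎

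In the notation of Lemma 3(a), put
$$q(s)=\prod_{j\ge3}(1-s_js)=\sum_jq_js^j,\qquad\Delta(s)=(1-2s\cos\theta+s^2)q(s).$$
Write $1/\Delta=\sum p_ms^m$, with $p_m=0$ for $m<0$. The boundary value of $F_m$ is $0$ if $\sin\theta\,q(e^{-i\theta})=0$. Otherwise it is $p_m/M_m$, where
$$M_m=\frac{e^{i(m+1)\theta}}{2i\sin\theta\,q(e^{-i\theta})}\qquad(m\in\mathbb Z)$$
is the contribution of the root $e^{i\theta}$ to $p_m$. For $m\ge0$,
$$\sum_jq_jp_{m-j}=\frac{\sin(m+1)\theta}{\sin\theta}=2\Re\big(M_mq(e^{-i\theta})\big)=\sum_jq_j\,2\Re M_{m-j}.\tag{4}$$

**Lemma 8.** If $\sum_{j\ge1}|q_j|\le1$, then $p_m/M_m$ is never a negative real number.

*Proof.* Put $e_m=p_m-2\Re M_m$. For $m<0$ we have $|e_m|\le2|M_0|$. By (4), $e_m=-\sum_{j\ge1}q_je_{m-j}$ for $m\ge0$, so the bound holds for all $m$. If $p_m/M_m$ were negative, $M_m$ would be real. But then $p_m/M_m=2+e_m/M_m\ge0$. ∎

For $k\le3$ we have $q=1$ or $q=1-s_3s$ with $|s_3|\le1$. Lemmas 7 and 8 therefore prove Theorem 3(a). ∎

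## 6. Proof of Theorem 1

Put $d=n-1$. We have $H_m=(-B)^mP_m(w)$, where $P_m$ is generated by $1/(1-t+ct^2+wt^n)$. The characteristic roots of this model solve
$$f(x):=x^n-x^{n-1}+cx^{n-2}=-w.$$
It is nondegenerate, because the roots are generically distinct and $f(\lambda x)\equiv f(x)$ forces $\lambda=1$. At infinity,
$$x=(-w)^{1/n}+1/n+O(|w|^{-1/n}),\tag{5}$$
which is the form required of a tame point.

### The leading roots

Let $c$ be as in (a). Following [12, 6], we parametrize by the argument of a root. For $0<\theta<\pi/n$, let $\tau$ be the least positive solution of
$$\sin n\theta-\tau\sin d\theta+c\tau^2\sin(n-2)\theta=0.\tag{6}$$
The discriminant is positive, since
$$0<\sin n\theta\sin(n-2)\theta=\sin^2d\theta-\sin^2\theta<\frac{\sin^2d\theta}{4c_+}.$$
So $\tau$ exists and is continuous in $\theta$.

Put $\gamma=c\tau^2$ and $\gamma_0=\sin n\theta/\sin(n-2)\theta$. Then
$$\tau=2\cos\theta\,\frac{\gamma_0+\gamma}{1+\gamma_0},\qquad|\gamma|<\gamma_0.\tag{7}$$
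The identity restates (6) and gives $\gamma>-\gamma_0$. For $c>0$, the two roots of (6) have product $\gamma_0/c$, which gives $\gamma<\gamma_0$.

By (6) there is a real $a$ such that
$$\Delta(s)=1-\tau s+\gamma s^2+as^n$$
vanishes at $e^{\pm i\theta}$. This is the denominator at $w(\theta)=a/\tau^n$, with $t=\tau s$. Write $U(\phi)=\sin d\phi/\sin\phi$. The imaginary and real parts of $e^{-i\theta}\Delta(e^{i\theta})=0$ give
$$aU(\theta)=1-\gamma,\qquad\tau=(1+\gamma)\cos\theta+a\cos d\theta.\tag{8}$$

**Lemma 9.** The only zeros of $\Delta$ in $|s|\le1$ are the simple zeros $e^{\pm i\theta}$.

*Proof.* We first examine the unit circle. The case $a=0$ is trivial, so let $a\ne0$. By (8),
$$\Im\big(e^{-i\phi}\Delta(e^{i\phi})\big)=a\sin\phi\,\big(U(\phi)-U(\theta)\big).\tag{9}$$
Since $U'<0$ on $(0,\pi/d)$, the zeros $e^{\pm i\theta}$ are simple.

*Other nonreal zeros.* Suppose $\Delta(e^{i\phi})=0$ with $0<\phi<\pi$ and $\phi\ne\theta$. Then $U(\phi)=U(\theta)$, so $\theta<\phi\le\pi-\theta$. Equating the values of $|1-\tau s+\gamma s^2|^2$ at $e^{i\phi}$ and $e^{i\theta}$ gives
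$$2\gamma(\cos\phi+\cos\theta)=\tau(1+\gamma).$$

If $|\gamma|<1$, this forces $\gamma>0$ and $4\gamma\cos\theta>\tau(1+\gamma)$. By (7), the latter inequality says $(\gamma_0-\gamma)(1-\gamma)<0$, which is false.

If $|\gamma|\ge1$, then $\gamma_0>1$, so $\theta<\pi/(2d)$. Hence $U(\phi)>1/\sin(\pi/2d)$ and $\sin\phi<\sin(\pi/2d)$. Monotonicity now forces $\phi=\pi-\theta$. Both the even and the odd part of $\Delta$ then vanish at $e^{i\theta}$. This is impossible, since one of them is $-\tau s$ or $1+\gamma s^2$.

*The points $\pm1$.* Put $\alpha=\theta/2$ and $\beta=d\theta/2$. By (8),
$$\frac{\Delta(1)}{\sin\theta}=(1+\gamma)\tan\alpha+(1-\gamma)\tan\beta,$$
$$\frac{\Delta(-1)}{\sin\theta}=(1+\gamma)\cot\alpha+(1-\gamma)\begin{cases}\cot\beta,&n\text{ even},\\-\tan\beta,&n\text{ odd}.\end{cases}$$
If $\Delta(1)=0$, or if $n$ is even and $\Delta(-1)=0$, then
$$|\gamma|=\frac{\sin(\beta+\alpha)}{\sin(\beta-\alpha)}>\frac{\sin(2\beta+2\alpha)}{\sin(2\beta-2\alpha)}=\gamma_0,$$
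contrary to (7).

If $n$ is odd and $\Delta(-1)=0$, then $\gamma=-\cos(\beta+\alpha)/\cos(\beta-\alpha)$. By (6), $\tau=2\cos(\beta+\alpha)\sin\alpha/\sin\beta$. Hence
$$-4c=\frac{\sin^2\beta}{\sin^2\alpha\,(\cos^2\beta-\sin^2\alpha)}>\frac{\tan^2\beta}{\sin^2\alpha}>d^2,$$
contrary to $c\ge c_-$.

*The open disc.* No other zero meets the circle, so the number of zeros in $|s|<1$ does not depend on $\theta$. As $\theta\to\pi/n$, we have $\tau\to0$, $a\to1$ and $w(\theta)\to+\infty$. By (5), the largest characteristic roots are then the two with arguments near $\pm\pi/n$. These are $\tau^{-1}e^{\pm i\theta}$, so the number is zero. ∎

### Part (a)

By Lemma 9, $w(\theta)$ determines $\theta$. As $\theta\to0$, we have $\tau\to t_0$ and $w(\theta)\to w_0$. Thus $w(\theta)$ runs bijectively over $(w_0,\infty)$, and $\nu=2$ on this interval.

Locally uniformly in $\theta$,
$$\tau^mP_m(w(\theta))=2\Re\big(M_0(\theta)e^{im\theta}\big)+o(1).$$
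Counting sign changes gives at least $m/n-o(m)$ zeros in $(w_0,\infty)$. Since $\deg P_m\le m/n$, Lemma 2 shows that the curve of the model is exactly $I=[w_0,+\infty]$. So the sequence is of Tran type.

It remains to examine $w_0$. The limiting polynomial $\Delta$ has a multiple zero at $1$ and no zero in the open disc. It has no nonreal zero on the circle. For $a\ne0$ this follows from (9) and $|U(\phi)|<d$, while for $a=0$ we have $\Delta=(1-s)^2$.

Also $\Delta(-1)=2t_0$ for even $n$, and $\Delta(-1)=2(1+ct_0^2)$ for odd $n$. Since $Q(t_0)=0$, the latter vanishes only if $t_0=2/d$ and $c=c_-$. Outside this one case, inverting $f$ near $1/t_0$ shows that $w_0$ is tame with $e=0$. Theorem 3(b) applies.

In the exceptional case, note that $f'(1/t)=t^{1-n}Q(t)$. So $1/t_0$ is a double root and $-1/t_0$ is a simple root. The two branches through $1/t_0$ are the leading roots on $I$ just beyond $w_0$. A small disc about $w_0$ minus $I$ is connected, so its dominant root is always one of these two branches. Remark 6 therefore applies. This proves (a).

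### Part (b)

Let $0\le c\le c_+$. We verify the hypothesis of Lemma 7. At $w_0$ the boundary value of $F_m$ is $0$. At $\infty$ the $y_j$ are the nontrivial $n$th roots of unity, and the boundary value is $0$ or $n$.

At $w(\theta)$ we must show that $p_m/M_m$ is not negative. Dividing $\Delta$ by $1-2s\cos\theta+s^2$, starting from the top coefficient, gives
$$q_0=1,\qquad q_j=a\,\frac{\sin(d-j)\theta}{\sin\theta}\quad(1\le j<d).$$
If $a\le0$, then $\sum_{j\ge1}|q_j|=1-q(1)<1$ by Lemma 9, and Lemma 8 applies.

Now let $a>0$, so that all $q_j>0$. We use a discrete form of the slow-oscillation argument for delay equations. Put $\eta=e^{i\theta}$.

*(i) We have $\Re q(\eta)>0$, and $\Im M_{-j}<0$ for $1\le j\le d$.*

Note that $\Delta'(\eta)=2i\sin\theta\,q(\eta)$ and $M_m=-\eta^{m+1}\Delta'(\eta)/|\Delta'(\eta)|^2$. Moreover,
$$\Im\Delta'(\eta)=2\gamma\sin\theta+na\sin d\theta>0,$$
$$\Im\big(\eta^{1-d}\Delta'(\eta)\big)=\sin d\theta-\gamma\sin(d-2)\theta+da\sin\theta>0.$$
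The second line uses $\eta\Delta'(\eta)=-1+\gamma\eta^2+da\eta^n$, the bound $\gamma<\gamma_0$, and
$$\sin(d+1)\theta\,\sin(d-2)\theta<\sin d\theta\,\sin(d-1)\theta.$$
This proves the claim about $q$, and the cases $j=1$ and $j=d$. The intermediate cases follow because $(d-1)\theta<\pi$.

*(ii) Sign changes of $(p_m)$ are far apart.*

Write $1/(1-\tau s+\gamma s^2)=\sum g_js^j$. Then $g_j>0$ for $0\le j\le d$. For $c\le1/4$ this holds because the denominator has only positive zeros. For $c>1/4$ we have $g_j=\gamma^{j/2}\sin((j+1)\phi)/\sin\phi$, where $\sin^2\phi=1-1/(4c)\le d^{-2}$. So $0<\phi\le\pi/(2d)$, and again $g_j>0$.

Call $r\ge0$ an *upcrossing* if $p_r>0$ and $p_{r-1},\dots,p_{r-n}\le0$. Define downcrossings by reversing the signs. After an upcrossing,
$$p_{r+j}=g_jp_r-\gamma g_{j-1}p_{r-1}-a\sum_{i=1}^jg_{j-i}p_{r+i-n}>0\qquad(1\le j\le d).$$
So the next negative term occurs at a downcrossing, and symmetrically. The index $0$ is an upcrossing. By induction, whenever $p_m>0$ there is an upcrossing $r\le m$ with $p_r,\dots,p_m\ge0$.

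*(iii) At an upcrossing, $Z=p_rM_{r-1}-p_{r-1}M_r$ has negative imaginary part.*

For $r=0$ this follows from (i). For $r\ge1$, put $\tilde p_j=p_rp_{r-1+j}-p_{r-1}p_{r+j}$. Then $\tilde p_0=0$ and $\tilde p_{-1},\dots,\tilde p_{-d}\le0$. The recurrence gives
$$\Delta(s)\sum_{j\ge1}\tilde p_js^j=-\gamma\tilde p_{-1}s-a\sum_{i=1}^d\tilde p_{i-n}s^i=:\sum_{i=1}^d\mu_is^i,\qquad\mu_i\ge0.$$
Thus $\tilde p_j=\sum_i\mu_ip_{j-i}$ for $j\ge1$. Comparing the coefficients of $\eta^j$ gives $Z=\sum_i\mu_iM_{-i}$. Since $Z=M_{r-1}(p_r+|p_{r-1}|\eta)\ne0$, the claim follows from (i).

*(iv) Conclusion.*

Suppose $p_m>0$ and $M_m<0$, and take $r$ as in (ii). The direction of $M_m$ is obtained from that of $Z$ by a positive rotation of at most $(m-r+1)\theta$. By (iii) this rotation exceeds $\pi$. Hence $m-r+1>n$, and the left side of (4) is positive. But by (4) and (i) it equals $2M_m\Re q(\eta)<0$.

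The case $p_m<0<M_m$ is symmetric. This proves (b).

### Part (c)

Here $c\ne0,1/4$. So $f$ has a zero of order $n-2$ at $0$ and two other, simple, zeros. We first show that $D$ is independent.

Suppose $f=f_1\circ f_2$, with both degrees at least two and $f_2(0)=0$. If $f_1'(0)=0$, all zeros of $f_2$ are multiple zeros of $f$, so $f_2$ is a monomial. Otherwise $f_2$ vanishes to order $n-2$ at $0$ and has degree at most $n/2$. Then $n=4$, and $f_2$ is again a monomial. Both cases contradict the presence of $x^n$ and $x^{n-1}$ in $f$. So $f$ is indecomposable, and the Galois group of $f(x)+w$ is primitive.

Suppose $\prod x_j^{n_j}$ is constant, with $\sum n_j=0$. Its order at $w=0$ gives $n_i+n_j=0$ for the pair of roots that do not vanish there. The same holds for every pair in the Galois orbit of that pair. By primitivity, these pairs form a connected, nonbipartite graph. Hence all $n_j=0$, and $D$ is independent.

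Now suppose a real algebraic curve contains all but $o(m)$ zeros. By Theorem 2, both $c=A_2/A_1^2$ and $w=(-1)^nA_n/A_1^n$ are real on $\Gamma$. So our model is a real model.

By (5), large negative numbers are not in $I$. Apply Lemma 3(b) to the least real point $w_1$ of $I$. It shows that $D_1(t)=1-t+ct^2+w_1t^n$ has a real multiple zero $t_1$ of minimal modulus. Since $nD_1-tD_1'=Q$, we get $Q(t_1)=0$. The discriminant of $Q$ is thus nonnegative, so $c\le c_+$.

Finally, let $n$ be odd and $c<c_-$. Then $Q$ is concave and $Q(\pm|c|^{-1/2})=2\mp d|c|^{-1/2}>0$. So $1+ct_1^2<0$, and
$$D_1(-t_1)=2(1+ct_1^2)<0<D_1(0).$$
This gives a zero of smaller modulus than $t_1$, a contradiction. Theorem 1 is proved. ∎

## 7. Sharpness and remaining questions

**Theorem 3(a) fails at order four.** Take $N=1$ and $D=(1-2zt+t^2)(1-0.9t)(1-0.8t)$. Then $\Gamma=[-1,1]$ and $\nu\le2$, so Theorem 3(b) applies. But $H_2=4z^2+3.4z+1.17$ has nonreal zeros.

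**Theorem 3(b) needs a hypothesis where $\nu\ge3$.** Take $N=1$ and $D=(1-2zt+t^2)(1-t)(1-t/2)$. This is of Tran type with $\Gamma=[-1,1]$. At $z=0$ the root $1$ has coefficient $1$, while the roots $\pm i$ have coefficients of modulus $1/\sqrt{10}$. So for large $m$ there is no real zero in a fixed neighbourhood of $0$. By Lemma 2, that neighbourhood contains at least $\delta m$ nonreal zeros.

**Independence cannot be dropped from the converse.** Let $U_m$ be the Chebyshev polynomials of the second kind. Then $H_m=U_m(z)U_m(z+i)$ has order four, and all its zeros lie on two segments. It is not of Tran type, because $H_0H_2/H_1^2$ is not real on $[-1,1]\subset\Gamma$.

**The first question of [3, §3].** For $1+Bt^\ell+At^k$ with coprime $2\le\ell<k$, the authors ask on which part of their curve the zeros become dense; special cases are in [9]. Assume $w=(-1)^{k-\ell}B^k/A^\ell$ is nonconstant. The answer is the whole set $\{w\in[-\infty,0]\}$.

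Indeed, take $\rho=A^iB^j$ with $ki+\ell j=1$. The nonzero coefficients of the model are then powers of $w$ up to sign. The model is nondegenerate, because a multiple zero $t$ of $D$, or two zeros with a prescribed quotient, determines $At^k$ and $Bt^\ell$, and hence $w$. By [3] and Lemma 2, $I\subset[-\infty,0]$. Both $0$ and $\infty$ belong to $I$, and neither is isolated. By Lemma 3(b), a gap in $I$ would give two finite nonzero values of $w$ with a multiple root, whereas there is only one.

We do not know whether Theorem 1(b) extends to the negative values of $c$ allowed in (a) when $n\ge4$. We also do not classify the recurrences of order at least four that are not independent.
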